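\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\setlist{nosep}
\allowdisplaybreaks

\newcommand{\opt}{\mathsf{Opt}}
\newcommand{\reg}{\mathsf{Reg}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\hE}{\widehat{\mathbb{E}}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Claim}[Theorem]{Claim}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\title{\textbf{One Simple Bandit Algorithm for\\ Prophet Inequality and Pandora's Box}}
\author{Claude}
\date{Autonomous unpublished manuscript}

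\begin{document}
\maketitle

\begin{abstract}
Prophet Inequality and Pandora's Box are two basic problems of selecting one of $n$ independent random variables. Gatmiry, Kesselheim, Singla, and Wang showed that both can be learned in polynomial time when the distributions are unknown and each of $T$ rounds reveals only the reward of the policy played. Their regret bounds are $O(n^3\sqrt T\log T)$ and $O(n^{5.5}\sqrt T\log T)$, respectively.

\smallskip
We give one short, self-contained proof of both theorems. It uses the same algorithm for the two problems, and it improves both bounds to $O(n^{2.5}\sqrt T\log T)$.

\smallskip
The proof rests on one observation. After about $\sqrt T$ samples of each variable, the true instance behaves like the empirical instance with its inspection costs shifted by an unknown vector. Rewards are linear in this vector, so least squares can learn it. We never maintain confidence intervals for thresholds or compare inspection orders.
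\end{abstract}

\setcounter{tocdepth}{2}
{\small\tableofcontents}
\clearpage

\section{Introduction}

Many problems in Stochastic Optimization have a simple optimal policy once the input distributions are known. Online learning removes that knowledge. In each of $T$ rounds the learner commits to a policy, the policy is run on a fresh random input, and some feedback is returned. Under \emph{bandit feedback} the learner is told only the reward $r_t$ of round $t$. If $\opt$ is the expected reward of the best policy for the true distributions, the learner's \emph{total regret} is
\[ \textstyle T\cdot\opt-\E\big[\sum_{t=1}^T r_t\big]. \]

Gatmiry, Kesselheim, Singla, and Wang~\cite{GKSW} proved that this feedback suffices for $\widetilde O(\poly(n)\sqrt T)$ regret in Prophet Inequality and in Pandora's Box. They also showed that the factor $\sqrt T$ is necessary. Their algorithms locate the optimal policy piece by piece. A confidence interval for every threshold is refined over many phases, and for Pandora's Box a partial order on the boxes is learned as well. Most of the analysis goes into controlling how these pieces interact. This suggests the following question.
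\begin{quote}
\emph{Is there a single reason why both problems can be learned from bandit feedback, one that does not require tracking individual thresholds or orders?}
\end{quote}
We give such a reason: after a short initialization, both problems are nearly linear bandits in dimension $n+1$.

Throughout, $X_1\sim\D_1,\ldots,X_n\sim\D_n$ are independent, the $\D_i$ are arbitrary unknown distributions on $[0,1]$, and $T\ge2$. ``Polytime'' means $\poly(n,T)$ arithmetic operations on real numbers, including square roots.

\subsection{Prophet Inequality under Bandit Feedback}

In Prophet Inequality~\cite{KS77,SC84}, the variables are inspected in the order $1,\ldots,n$, and each must be accepted or rejected on the spot. A \emph{policy} is a list of thresholds $\tau_1,\ldots,\tau_n$ with $\tau_n=0$. It stops at the first $j$ with $X_j\ge\tau_j$ and earns $X_j$.\footnote{In both problems a threshold above $1$ is never met, and we may write it as $\infty$. If the distributions have densities, as in the technical sections of~\cite{GKSW}, the threshold $1$ has the same effect.} By backward induction, some such policy is optimal among all stopping rules. The learner sees the number $X_j$, but not the index $j$.

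\begin{Theorem}\label{thm:PI}
Bandit Prophet Inequality, with the selected value as the only feedback, admits a polytime algorithm whose total regret is $O(n^{2.5}\sqrt T\log T)$.
\end{Theorem}

This implies \cite[Theorem 1.1]{GKSW}, where the bound is $O(n^3\sqrt T\log T)$.

\subsection{Pandora's Box under Bandit Feedback}

In Pandora's Box~\cite{Wei79}, inspecting $X_i$ has a known cost $c_i\in[0,1]$, and the order is ours to choose. A \emph{policy} is an order of the boxes together with thresholds $\tau_1,\ldots,\tau_n$. When box $i$ is next, the policy stops if the best value seen so far (initially $0$) is at least $\tau_i$, and otherwise inspects $X_i$. Its reward, or utility, is the best value seen minus the costs paid. Weitzman~\cite{Wei79} showed that the following policy is optimal among all adaptive strategies: choose $\sigma_i$ with $\E(X_i-\sigma_i)^+=c_i$, sort the boxes by decreasing $\sigma_i$, and set $\tau_i=\sigma_i$. The learner sees neither the values nor the set of inspected boxes.

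\begin{Theorem}\label{thm:PB}
Bandit Pandora's Box, with the utility as the only feedback, admits a polytime algorithm whose total regret is $O(n^{2.5}\sqrt T\log T)$.
\end{Theorem}

This implies \cite[Theorem 1.3]{GKSW}, where the bound is $O(n^{5.5}\sqrt T\log T)$.

\subsection{High-Level Techniques}

We ignore factors of $n$ and $\log T$ in this overview. Like~\cite{GKSW}, we begin by collecting $N\approx\sqrt T$ samples of each variable. These determine the value of a policy only up to $T^{-1/4}$, whereas we need accuracy $T^{-1/2}$. The point is that, for good policies, almost all of the error is described by $n+1$ numbers.

\medskip\noindent\textbf{The Case $n=2$.}
Consider Prophet Inequality with two variables and let $\sigma=\E X_2$. A threshold $\tau$ loses $|X_1-\sigma|$ when $X_1$ falls between $\tau$ and $\sigma$, and loses nothing otherwise. Its one-round regret $\Delta$ is therefore the mean of a bounded \emph{nonnegative} variable. If we knew $\sigma$, our samples of $X_1$ would estimate $\Delta$ within about $\sqrt{\Delta/N}+1/N$, by a multiplicative Chernoff bound. This error is at most a small fraction of $\Delta$ plus $O(T^{-1/2})$. So only the number $\sigma$ remains to be learned.

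\medskip\noindent\textbf{Shifted Costs for General $n$.}
In both problems, the regret of a policy is the mean of a nonnegative loss function. This function contains one mean-zero correction for each inspected variable. Under the empirical distributions the $i$-th correction no longer has mean zero, and its mean acts exactly like a change in the cost of inspecting $X_i$. Hence the true instance is close to the empirical instance with shifted costs, with an error that shrinks with the regret of the policy (Lemma~\ref{lem:linear}).

\medskip\noindent\textbf{Learning the Shifts.}
The reward is linear in the shifts, and the coefficients are empirical inspection probabilities, which we can compute. We run least squares with an exploration bonus. The approximation error adds half of the regret to our bound on the regret, and so it can be moved to the other side (Lemma~\ref{lem:regret}). Choosing a policy amounts to solving instances with known distributions and shifted costs, which backward induction or Weitzman's rule does.

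\subsection{Further Related Work}

The closest work is~\cite{GKSW}. We take from it the initialization, and the insight that coarse estimates of the distributions suffice because their errors matter little near the optimal policy. We dispense with its phases and its inductions over confidence intervals. For Pandora's Box we also dispense with its order constraints, its move and swap tests, and its approximation algorithm for a difference of products.

We know of no other proof of either theorem of~\cite{GKSW} for general distributions. Zhuo, Gupta, and Nagarajan~\cite{ZGN26} extend the refinement approach to Markov decision processes under bandit feedback, but their bound for Prophet Inequality grows with the support size. Better bounds are known when the learner sees every inspected value~\cite{AGN24,LCW25,Wan26}; those algorithms rely on the extra feedback. Among them, Wang~\cite{Wan26} explores by adding bonuses for reaching a box to an empirical instance, which resembles our shifted costs.

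Our individual tools are known, and we prove them in the form needed. The loss function comes from the martingale duality of optimal stopping~\cite{Rog02,HK04} for Prophet Inequality, and from the amortization of Kleinberg, Waggoner, and Weyl~\cite{KWW16} for Pandora's Box. Products of empirical distributions were used for both problems by Guo, Huang, Tang, and Zhang~\cite{GHTZ21}, and the averaging argument in Appendix~\ref{app} is Hoeffding's~\cite{Hoe63}.

Section~\ref{sec:learn} follows the usual analysis of linear bandits~\cite{DHK08,APS11}. The squared bonus is due to Hung, Hsieh, Liu, and Kumar~\cite{HHLK21}. Restricting the bonus to a few directions for efficiency is an idea of Dani, Hayes, and Kakade~\cite{DHK08}. Bounding the effect of model error by the regret itself is the argument of Liu, Yin, and Wang~\cite{LYW23}, who assume an error proportional to the regret of the action. What is new, to our knowledge, is the reduction in Lemma~\ref{lem:linear}, which makes these tools applicable.

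\section{Prophet Inequality and Pandora's Box via Shifted Costs}\label{sec:linear}

In this section we reduce both problems to a nearly linear bandit. For a policy $\pi$ and an input $x\in[0,1]^n$, let $r(\pi,x)\in[-n,1]$ be the reward, and let $I_i(\pi,x)\in\{0,1\}$ indicate that $\pi$ inspects $x_i$. Note that $I_i(\pi,x)$ does not depend on $x_i$. Write $R(\pi):=\E\, r(\pi,X)$ for the expected reward and $\Delta(\pi):=\opt-R(\pi)$ for the one-round regret. Our parameters are
\[
d:=n+1,\qquad L:=\ln(3T),\qquad \eta:=\sqrt{d/T},\qquad N:=\lceil 200\,d^2L/\eta\rceil .
\]
Until Section~\ref{sec:together} we assume $nN<T$.

Let $\Pi$ be the set of policies whose thresholds lie in $\{0,\frac1N,\frac2N,\ldots,1,\infty\}$. Then
\[ |\Pi|\le n!\,(N+2)^n\le(3T)^n=e^{nL}. \]
Let $\bar x$ be $x$ with every coordinate rounded down to a multiple of $1/N$. A policy in $\Pi$ makes the same decisions on $x$ and on $\bar x$. Conversely, on rounded inputs every policy acts like a policy in $\Pi$, obtained by rounding its thresholds up.

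\subsection{Initialization}

We can sample $X_i$ in one round. In Prophet Inequality, give threshold $\infty$ to the earlier variables and $0$ to $X_i$. In Pandora's Box, put box $i$ first with threshold $\infty$, give threshold $0$ to the other boxes, and add $c_i$ to the feedback.

\begin{algorithm}[H]
\caption{Initialization}\label{alg:init}
\For{$i=1\to n$}{
Take $N$ samples of $X_i$ and round them down to multiples of $1/N$.\\
Let $\hD_i$ be the empirical distribution of the rounded samples.
}
\KwOut{$\hD:=\hD_1\times\cdots\times\hD_n$}
\end{algorithm}

\medskip
Write $\hE$ for the expectation over $X\sim\hD$. For $\theta=(\theta_0,\ldots,\theta_n)\in\mathbb R^d$, define
\begin{gather*}
\widehat R(\pi):=\hE\, r(\pi,X),\qquad
\phi(\pi):=\big(1,\ \hE I_1(\pi,X),\ \ldots,\ \hE I_n(\pi,X)\big)\in[0,1]^d,\\
R_\theta(\pi):=\widehat R(\pi)+\ip{\theta}{\phi(\pi)} .
\end{gather*}
The learner knows $\widehat R$ and $\phi$. Up to the constant $\theta_0$, the number $R_\theta(\pi)$ is the value of $\pi$ on $\hD$ when the cost of inspecting $X_i$ is lowered by $\theta_i$. (In Prophet Inequality the original costs are zero.)

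\begin{Lemma}[Main Lemma]\label{lem:linear}
With probability at least $1-T^{-10}$ over the samples of Algorithm~\ref{alg:init}, there is a vector $\theta^*\in[-1,1]^d$ such that:
\begin{enumerate}[label=(\roman*)]
\item\label{it:opt} $R_{\theta^*}(\pi^\circ)=\opt$ for some $\pi^\circ\in\Pi$.
\item\label{it:err} $|R(\pi)-R_{\theta^*}(\pi)|\le\sqrt{\eta\,(\Delta(\pi)+\eta)}$ for every $\pi\in\Pi$.
\end{enumerate}
\end{Lemma}

\subsection{Proving the Main Lemma via a Loss Function}

We first write $\Delta(\pi)$ as the mean of a nonnegative function. This is the only step of the regret analysis that treats the two problems separately.

\begin{Claim}\label{clm:loss}
There are numbers $\sigma_1,\ldots,\sigma_n$ and a function $h:[0,1]^n\to[0,1]$, $1$-Lipschitz in the maximum norm, with the following property. Let $m_i(y):=(y-\sigma_i)^+-\E(X_i-\sigma_i)^+$, and define the \emph{loss function}
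\[
G(\pi,x):=h(x)-r(\pi,x)+\sum_{i=1}^n I_i(\pi,x)\,m_i(x_i).
\]
Then $G(\pi,x)\ge0$ for all $\pi$ and $x$, and some policy $\pi^*$ has $G(\pi^*,x)=0$ for all $x$.
\end{Claim}

\begin{proof}
\emph{Prophet Inequality.} Let $\sigma_n:=0$ and $\sigma_{i-1}:=\E\max\{X_i,\sigma_i\}$, and let $h$ be the constant $\sigma_0$. Then $\E(X_i-\sigma_i)^+=\sigma_{i-1}-\sigma_i$. If $\pi$ stops at $j$, these terms telescope, and
\[
G(\pi,x)=\sigma_j-x_j+\sum_{i\le j}(x_i-\sigma_i)^+=(\sigma_j-x_j)^++\sum_{i<j}(x_i-\sigma_i)^+\ \ge\ 0.
\]
Every term on the right vanishes for the policy $\pi^*$ with thresholds $\tau_i=\sigma_i$.

\smallskip
\emph{Pandora's Box.} Let $\pi^*$ be Weitzman's policy, with $\E(X_i-\sigma_i)^+=c_i$, and number the boxes in its order, so that $\sigma_1\ge\cdots\ge\sigma_n$. Let $h(x):=\max\{0,\max_i\min\{x_i,\sigma_i\}\}$. If $\pi$ inspects the set $S$ and ends with best value $v$, the costs cancel, and
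\[
G(\pi,x)=h(x)-v+\sum_{i\in S}(x_i-\sigma_i)^+ .
\]
This is nonnegative, because $x_i=\min\{x_i,\sigma_i\}+(x_i-\sigma_i)^+\le h(x)+(x_i-\sigma_i)^+$ for every $i$.

Now let $\pi=\pi^*$. If $S=\emptyset$, then all $\sigma_i\le0$ and $h(x)=v=0$. Otherwise $S=\{1,\ldots,j\}$, and $0,x_1,\ldots,x_{j-1}<\sigma_j$ because box $j$ was inspected. Hence $h(x)\le\sigma_j$, and the sum equals $(x_j-\sigma_j)^+=(v-\sigma_j)^+$. Also $h(x)\le v$, because $x_i\le v$ for $i\le j$ and $\sigma_i\le v$ for $i>j$. Therefore $G(\pi^*,x)=h(x)-\min\{v,\sigma_j\}\le0$.
\end{proof}

Each $m_i$ is $1$-Lipschitz with $\E\,m_i(X_i)=0$. So $|m_i|\le1$ on $[0,1]$, and $G\le 2n+1\le2d$. Under any product distribution, $I_i(\pi,X)$ is independent of $X_i$. Thus $\E\,G(\pi,X)=\E\,h(X)-R(\pi)$. This is nonnegative for every $\pi$ and zero for $\pi^*$, so $\E\,h(X)=\opt$ and
\begin{equation}\label{eq:true}
\E\,G(\pi,X)=\Delta(\pi).
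\end{equation}
Next we show that the empirical mean of $G$ is close to its true mean.

\begin{Claim}\label{clm:acc}
With probability at least $1-T^{-10}$, every $\pi\in\Pi$ satisfies
\[ \big|\hE\,G(\pi,X)-\Delta(\pi)\big|\le\sqrt{\eta\,(\Delta(\pi)+\eta)}. \]
\end{Claim}

\begin{proof}
Fix $\pi\in\Pi$. Let $\rho\ge\eta$ denote the right-hand side, and let $\mu:=\E\,G(\pi,\bar X)$. Rounding does not change the decisions of $\pi$, so it changes each of $h$, $r$, and $m_1,\ldots,m_n$ by at most $1/N$. By~\eqref{eq:true},
\[ |\mu-\Delta(\pi)|\le (n+2)/N\le\eta/2\le\rho/2 . \]
In particular $\mu\le\Delta(\pi)+\eta=\rho^2/\eta$. Since $G\in[0,2d]$, the Chernoff bound of Lemma~\ref{lem:chernoff} with $\lambda=\eta/(4\rho)$ gives
\[
\Pr\Big[\big|\hE\,G(\pi,X)-\mu\big|>\frac\rho2\Big]
\le2\exp\Big(\frac N{2d}\Big(\lambda^2\mu-\frac{\lambda\rho}2\Big)\Big)
\le2\exp\Big(-\frac{N\eta}{32d}\Big)\le2e^{-6dL}.
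\]
A union bound over $\Pi$ leaves a failure probability of at most $2e^{-5dL}\le T^{-10}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:linear}]
Let $\theta^*_0:=\opt-\hE\,h(X)$ and $\theta^*_i:=-\hE\,m_i(X_i)$ for $i\in[n]$. All of these lie in $[-1,1]$. Since $\hD$ is also a product distribution,
\[
\hE\,G(\pi,X)=\hE\,h(X)-\widehat R(\pi)+\sum_{i=1}^n\hE I_i(\pi,X)\cdot\hE\,m_i(X_i)=\opt-R_{\theta^*}(\pi).
\]
Hence $R(\pi)-R_{\theta^*}(\pi)=\hE\,G(\pi,X)-\Delta(\pi)$, and Statement~\ref{it:err} is Claim~\ref{clm:acc}. For Statement~\ref{it:opt}, take $\pi^\circ\in\Pi$ that acts like $\pi^*$ on rounded inputs. Then $\hE\,G(\pi^\circ,X)=0$.
\end{proof}

\section{Learning the Shifted Costs}\label{sec:learn}

In this section we fix the initial samples and play the remaining rounds, which we number $t=1,\ldots,T-nN$. For a positive definite matrix $V$, write $\|a\|_V^2:=a^\top Va$.

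\subsection{Low Regret via a Least-Squares Algorithm}

The algorithm estimates $\theta^*$ by ridge regression and adds a bonus for directions that it has rarely played.

\medskip
\begin{algorithm}[H]
\caption{Least-Squares Algorithm}\label{alg:main}
\KwIn{The empirical distribution $\hD$, which defines $\widehat R$ and $\phi$.}
\For{$t=1\to T-nN$}{
Let $V_t:=d\cdot\Id+\sum_{s<t}\phi_s\phi_s^\top$ and $\hat\theta_t:=V_t^{-1}\sum_{s<t}\big(r_s-\widehat R(\pi_s)\big)\phi_s$.\\
Write $V_t^{-1}=\sum_{k=1}^d u_ku_k^\top$ by Cholesky factorization.\\
Define the bonus $b_t(\pi):=4d\eta T\cdot\max_{k}\ip{u_k}{\phi(\pi)}^2$.\\
Find $\pi_t\in\Pi$ that maximizes $R_{\hat\theta_t}+b_t$ over $\Pi$ up to an additive error $\eta$.\label{line:max}\\
Play $\pi_t$, observe the reward $r_t$, and let $\phi_t:=\phi(\pi_t)$.
}
\end{algorithm}

\begin{Lemma}\label{lem:regret}
Suppose that a vector $\theta^*$ as in Lemma~\ref{lem:linear} exists. Then $\reg:=\sum_t\Delta(\pi_t)$ satisfies $\E\,\reg=O(d^{2.5}\sqrt T\,L)$.
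\end{Lemma}

\noindent\textbf{Proof Overview of Lemma~\ref{lem:regret}.}
We use two quantities, which measure how new the direction $\phi_t$ is and how wrong our estimate is:
\[ w_t:=\|\phi_t\|^2_{V_t^{-1}},\qquad Z_t:=\|\hat\theta_t-\theta^*\|^2_{V_t}. \]
Claim~\ref{clm:round} bounds the regret of round $t$ by $w_t$ and $Z_t$. Claim~\ref{clm:est} bounds $Z_t$ in terms of $\reg$. Together they give an inequality that we solve for $\reg$.

\medskip\noindent\textbf{Completing the Proof of Lemma~\ref{lem:regret}.}
Since $\|\phi(\pi)\|^2\le d$, we have $d\cdot\Id\preceq V_t\preceq dt\cdot\Id$ and $\|\phi(\pi)\|_{V_t^{-1}}\le1$. In particular $w_t\le1$. Using $\det V_{t+1}=(1+w_t)\det V_t$, we get the standard bound
\begin{equation}\label{eq:pot}
\sum_t w_t\le2\sum_t\ln(1+w_t)=2\sum_t\ln\frac{\det V_{t+1}}{\det V_t}\le2d\ln(T+1)\le2dL .
\end{equation}

\begin{Claim}\label{clm:round}
In every round, $\Delta(\pi_t)\le16d\eta T\,w_t+\dfrac{Z_t}{4\eta T}+4\eta$.
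\end{Claim}

\begin{proof}
Let $z:=Z_t/(16\eta T)$. Since $\|\phi(\pi)\|^2_{V_t^{-1}}=\sum_k\ip{u_k}{\phi(\pi)}^2$, the Cauchy--Schwarz and AM--GM inequalities give, for every $\pi$,
\[
|R_{\hat\theta_t}(\pi)-R_{\theta^*}(\pi)|\le\sqrt{Z_t}\,\|\phi(\pi)\|_{V_t^{-1}}\le z+4\eta T\,\|\phi(\pi)\|^2_{V_t^{-1}}\le z+b_t(\pi).
\]
We apply this to the policy $\pi^\circ$ of Statement~\ref{it:opt}, use the choice of $\pi_t$, and apply it again to $\pi_t$:
\[
\opt\le R_{\hat\theta_t}(\pi^\circ)+b_t(\pi^\circ)+z
\le R_{\hat\theta_t}(\pi_t)+b_t(\pi_t)+z+\eta
\le R_{\theta^*}(\pi_t)+2b_t(\pi_t)+2z+\eta .
\]
By Statement~\ref{it:err} and AM--GM, $R_{\theta^*}(\pi_t)\le R(\pi_t)+\Delta(\pi_t)/2+\eta$. Hence $\Delta(\pi_t)\le4\,(b_t(\pi_t)+z+\eta)$. Finally, $b_t(\pi_t)\le4d\eta T\,w_t$.
\end{proof}

The estimate $\hat\theta_t$ is affected by the model error $e_t:=R(\pi_t)-R_{\theta^*}(\pi_t)$ and by the noise $\xi_t:=r_t-R(\pi_t)$. Let $M_t:=\sum_{s<t}\xi_s\phi_s$ and $W_t:=\|M_t\|^2_{V_t^{-1}}$.

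\begin{Claim}\label{clm:est}
In every round, $Z_t\le2\,(d^2+\eta\,\reg+\eta^2T+W_t)$. Moreover, $\E\,W_t\le2d^3L$.
\end{Claim}

\begin{proof}
By the definition of $\hat\theta_t$, we have $\hat\theta_t-\theta^*=a+V_t^{-1}M_t$, where $V_ta=-d\theta^*+\sum_{s<t}e_s\phi_s$. So $Z_t\le2\|a\|_{V_t}^2+2W_t$. Since $\|a\|^2_{V_t}=d\|a\|^2+\sum_{s<t}\ip a{\phi_s}^2$, Cauchy--Schwarz gives
\[
\|a\|^2_{V_t}=-d\ip a{\theta^*}+\sum_{s<t}e_s\ip a{\phi_s}\le\Big(d\|\theta^*\|^2+\sum_{s<t}e_s^2\Big)^{1/2}\|a\|_{V_t}.
\]
Here $d\|\theta^*\|^2\le d^2$, and $\sum_s e_s^2\le\eta\,\reg+\eta^2T$ by Statement~\ref{it:err}. This proves the first bound.

For the second, condition on the rounds before $t$. This fixes $M_t$, $\phi_t$, and $V_{t+1}$, while $\xi_t$ has mean zero and $|\xi_t|\le d$. Since $V_{t+1}\succeq V_t$,
\[
\E[W_{t+1}\mid\text{past}]\le\|M_t\|^2_{V_{t+1}^{-1}}+d^2\|\phi_t\|^2_{V_{t+1}^{-1}}\le W_t+d^2w_t .
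\]
Now sum over the rounds, starting from $W_1=0$, and use~\eqref{eq:pot}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:regret}]
Sum Claim~\ref{clm:round} over the at most $T$ rounds. By~\eqref{eq:pot} and Claim~\ref{clm:est},
\[
\reg\le32d^2L\eta T+\Big(\frac{d^2}{2\eta}+\frac{\reg}2+\frac{\eta T}2+\frac1{2\eta T}\sum_tW_t\Big)+4\eta T .
\]
Moving $\reg/2$ to the left and substituting $\eta=\sqrt{d/T}$ gives
\begin{equation}\label{eq:final}
\reg\le O\big(d^{2.5}\sqrt T\,L\big)+\frac1{\sqrt{dT}}\sum_tW_t .
\end{equation}
The last term has expectation at most $2d^{2.5}\sqrt T\,L$ by Claim~\ref{clm:est}.
\end{proof}

\subsection{Making the Algorithm Efficient}

For a given $\pi\in\Pi$, we compute $\widehat R(\pi)$ and $\phi(\pi)$ by dynamic programming. The state is the current position and the best value so far, so there are $O(nN)$ states. It remains to implement the maximization.

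\begin{Lemma}\label{lem:eff}
Line~\ref{line:max} of Algorithm~\ref{alg:main} can be carried out in polytime.
\end{Lemma}

\begin{proof}
\emph{Step 1: Maximizing $R_\theta$ for a given $\theta\in\mathbb R^d$.} It suffices to maximize over all policies and then round the thresholds up, because $\hD$ is supported on rounded inputs.

For Prophet Inequality, use backward induction. The optimal values from position $i$ onward are $A_n=\theta_n+\hE X_n$ and $A_i=\theta_i+\hE\max\{X_i,A_{i+1}\}$, and the optimal thresholds are $\tau_i=A_{i+1}$ for $i<n$.

For Pandora's Box, take Weitzman's policy for $\hD$ with costs $(c_i-\theta_i)^+$, choosing $\sigma_i=2$ whenever this cost is zero. This policy always inspects every box with $c_i\le\theta_i$. Passing to the costs $c_i-\theta_i$ raises its value by exactly $\sum_i(\theta_i-c_i)^+$, and raises the value of any other policy by at most that much. So it remains optimal.

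\smallskip
\emph{Step 2: Adding the bonus.} Let $\alpha:=4d\eta T$. For every $k\in[d]$ and every multiple $q$ of $1/T$ in $[-1,1]$, use Step~1 to maximize
\[
H_{k,q}(\pi):=R_{\hat\theta_t+2\alpha qu_k}(\pi)-\alpha q^2
=R_{\hat\theta_t}(\pi)+\alpha\ip{u_k}{\phi(\pi)}^2-\alpha\big(\ip{u_k}{\phi(\pi)}-q\big)^2 .
\]
Return the policy that attains the largest of these $d(2T+1)$ maxima. Since $|\ip{u_k}{\phi(\pi)}|\le\|\phi(\pi)\|_{V_t^{-1}}\le1$, some $q$ is within $1/(2T)$ of this inner product. Hence, for every $\pi$,
\[ 0\le R_{\hat\theta_t}(\pi)+b_t(\pi)-\max_{k,q}H_{k,q}(\pi)\le\frac{\alpha}{4T^2}=\frac{d\eta}T\le\eta . \]
So the returned policy is within $\eta$ of the maximum.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorems~\ref{thm:PI} and~\ref{thm:PB}]
Run Algorithm~\ref{alg:init} and then Algorithm~\ref{alg:main}, stopping after $T$ rounds in total. This is polytime by Lemma~\ref{lem:eff}. A round of the initialization pays for at most one box, so its regret is at most $2$. The initialization therefore costs at most $2nN=O(n^{2.5}\sqrt T\log T)$, which also settles the case $nN\ge T$.

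Let $nN<T$. On the event of Lemma~\ref{lem:linear}, the remaining rounds have expected regret $O(n^{2.5}\sqrt T\log T)$ by Lemma~\ref{lem:regret}. The complementary event contributes at most $T^{-10}\cdot dT$.
\end{proof}

\begin{Remark}[High Probability]
The analysis in~\cite{GKSW} also bounds the sum of the one-round regrets with probability $1-T^{-9}$. The same holds for our algorithm, by one standard inequality \cite[Theorem 1]{APS11}. It states that if each $\phi_t$ is determined by the past and each $\xi_t$ is conditionally $\kappa$-sub-Gaussian, then with probability at least $1-\delta$,
\[ W_t\le\kappa^2\ln\frac{\det V_t}{\delta^2\det V_1}\qquad\text{for all }t. \]
Our rewards lie in an interval of length $d$, so we may take $\kappa=d/2$. With $\delta=T^{-10}$ we get $W_t=O(d^3L)$ for all $t$. Then~\eqref{eq:final} gives $\reg=O(n^{2.5}\sqrt T\log T)$, with overall probability at least $1-2T^{-10}\ge 1-T^{-9}$.
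\end{Remark}

\appendix
\section{A Basic Probabilistic Inequality}\label{app}

The usual Chernoff bound remains true for a product of empirical distributions.

\begin{Lemma}[Chernoff Bound]\label{lem:chernoff}
Let $Y=(Y_1,\ldots,Y_n)$ have independent coordinates, let $g$ take values in $[0,B]$, and let $\mu:=\E\,g(Y)$. Draw $N$ samples of each $Y_i$, all independently, and let $\hat\mu$ be the mean of $g$ under the product of the $n$ empirical distributions. Then for all $\lambda\in(0,1]$ and $\varepsilon>0$,
\[ \Pr\big[|\hat\mu-\mu|>\varepsilon\big]\le2\exp\Big(\frac NB\,(\lambda^2\mu-\lambda\varepsilon)\Big). \]
\end{Lemma}

\begin{proof}
By scaling, assume $B=1$. Index the samples of $Y_i$ as $Y_{i,k}$ with $k\in\mathbb Z_N$. For $a\in\mathbb Z_N^n$, let
\[ S_a:=\sum_{k\in\mathbb Z_N}g(Y_{1,a_1+k},\ldots,Y_{n,a_n+k}). \]
Each $S_a$ is a sum of $N$ independent copies of $g(Y)$, and $N\hat\mu$ is the average of $S_a$ over all $a$. For $y\in[0,1]$ we have $e^{\pm\lambda y}\le1+(\pm\lambda+\lambda^2)y$. So, by Jensen's inequality,
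\[ \E\,e^{\pm\lambda N\hat\mu}\le\big(\E\,e^{\pm\lambda g(Y)}\big)^N\le e^{(\pm\lambda+\lambda^2)N\mu}. \]
Markov's inequality, applied once for each sign, finishes the proof.
\end{proof}

\end{document}
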